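# A short Lagrangian proof of well-posedness for (nonlinear) rough continuity equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galeati, Leahy and Nilssen proved that a class of nonlinear continuity equations with rough transport noise, including the 2D Euler equations, is well posed in $L^1\cap L^\infty$ when the noise fields are $C^3_b$. We give a short proof under the same hypotheses and for the same weak solutions. From rough path theory we use only the finite-dimensional Itô–Lyons theorem. A midpoint construction shows that weak solutions can be tested against Lipschitz functions carried by the rough flow. We then test against a mollifier carried along one trajectory, with the drift frozen on that trajectory, and the noise drops out. The argument also gives their theorems on Osgood flows, DiPerna–Lions drifts and the random dynamical system for the Euler equations.

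**MSC (2020):** 60L20, 60L50, 35Q31, 35R60.

## 1. Introduction

A fluid particle moved by a large-scale velocity $b$ and by unresolved fluctuations is often modelled by
$$
dy_t=b_t(y_t)\,dt+\xi_k(y_t)\,d\mathbf Z^k_t,\qquad y_0=x\in\mathbb R^d, \tag{RDE}
$$
with summation over finitely many $k$. Taking $\mathbf Z$ to be a rough path allows fluctuations with memory [CHLN22]. Densities and scalars carried by the particles formally solve
$$
d\rho+\nabla\cdot(b\rho)\,dt+\nabla\cdot(\xi_k\rho)\,d\mathbf Z^k=0, \tag{CE}
$$
$$
df+b\cdot\nabla f\,dt+\xi_k\cdot\nabla f\,d\mathbf Z^k=0. \tag{TE}
$$
When the density generates its own velocity through a kernel $K$, we obtain
$$
d\rho+\nabla\cdot\big((K*\rho)\rho\big)\,dt+\nabla\cdot(\xi_k\rho)\,d\mathbf Z^k=0. \tag{NL}
$$
The Biot–Savart kernel $K(x)=x^\perp/(2\pi|x|^2)$ gives the 2D Euler equations in vorticity form.

Galeati, Leahy and Nilssen [GLN26] proved the analogue of Yudovich's theorem [Yu63] for (NL). The hard step is to show that every weak solution is carried by the flow of (RDE). Two obstacles prevent a direct use of characteristics.

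- The weak formulation needs test functions with three derivatives. For $\xi\in C^3_b$, rough path theory gives the flow fewer than two, even when $b=0$.
- For the same reason, changing variables by the flow of the noise need not preserve the Osgood or Sobolev regularity of $b$.

The purpose of this paper is to remove both obstacles by elementary arguments.

### 1.1. Main results and discussion

The following are Theorems 1.1–1.5 of [GLN26]. The main one is Theorem 1.4. Throughout, $\mathfrak p\in[2,3)$, $\mathbf Z$ is a $\mathfrak p$-rough path and $\xi\in C^3_b$. Osgood drifts and weak solutions are defined in Sections 2.3 and 4.1.

**Theorem 1.1.** *If $b$ is an Osgood drift, then (RDE) has a unique solution $\Phi_t(x)$ for every $x$. The maps $\Phi_t$ are homeomorphisms of $\mathbb R^d$. They and their inverses have a common modulus of continuity for $t\in[0,T]$.*

In the remaining theorems, $\mathbf Z$ is geometric and $\nabla\cdot\xi_k=0$.

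**Theorem 1.2.** *Assume*
$$
\frac{b}{1+|x|}\in L^1_tL^1_x+L^1_tL^\infty_x,\qquad b\in L^1_tW^{1,1}_{\rm loc},\qquad \nabla\cdot b\in L^1_tL^\infty_x .
$$
*For $\rho_0,f_0\in L^1\cap L^\infty$, the equations (CE) and (TE) have unique solutions $\rho,f\in\mathcal B_b([0,T];L^1\cap L^\infty)$. They belong to $C([0,T];L^p)$ for all $p\in[1,\infty)$. Moreover $\rho f$ solves (CE), $\langle\rho_t,f_t\rangle=\langle\rho_0,f_0\rangle$, and $\beta(f)$ solves (TE) for every $\beta\in C^1_b$.*

**Theorem 1.3.** *If in addition $b$ is an Osgood drift, then $\rho_t=(\Phi_t)_\sharp\rho_0$ and $f_t=f_0\circ\Phi_t^{-1}$. With $A_t=\int_0^t\|\nabla\cdot b_r\|_{L^\infty}dr$, every Borel set $B$ satisfies*
$$
e^{-A_t}|B|\le|\Phi_t^{\pm1}(B)|\le e^{A_t}|B|. \tag{1.1}
$$

**Theorem 1.4.** *Assume that*

1. *$K\in L^1+L^\infty$ and $\nabla\cdot K\in L^\infty$;*
2. *$\widehat{\nabla K}$ is smooth away from $0$, and $|D^i\widehat{\nabla K}(\zeta)|\le C|\zeta|^{-i}$ for $0\le i\le2\lfloor1+d/2\rfloor$.*

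*For every $\rho_0\in L^1\cap L^\infty$, the equation (NL) has a unique solution in $\mathcal B_b([0,T];L^1\cap L^\infty)$. It satisfies $\rho_t=(\Phi_t)_\sharp\rho_0$, where $\Phi$ is the flow of (RDE) with $b=K*\rho$.*

**Theorem 1.5.** *Let $K$ be the Biot–Savart kernel and let $\mathbf Z$ be defined on $[0,\infty)$. For $\omega_0\in L^1\cap L^\infty$, the equation (NL) has a unique global solution in $\mathcal B_b([0,\infty);L^1\cap L^\infty)$, given by $\omega_t=\omega_0\circ\Phi_t^{-1}$. It is renormalized and conserves every $L^p$ norm. It is continuous in time in $L^p$ for $p<\infty$, and weakly-$*$ in $L^\infty$.*

*Let $\omega_0^n$ be bounded in $L^1\cap L^\infty$ and let $p\in(1,\infty)$. The following hold locally uniformly in time, for all $q\in(1,\infty)$.*

1. *If $\omega^n_0\rightharpoonup\omega_0$ in $L^p$, then $\omega^n_t\to\omega_t$ weakly in $L^q$ and weakly-$*$ in $L^\infty$.*
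2. *If $\omega_0^n\to\omega_0$ in $L^p$, then $\omega^n_t\to\omega_t$ in $L^q$.*

*If $\mathbf Z$ is a random geometric rough path cocycle, the equation generates a continuous random dynamical system on $\mathcal X_R=\{\|\omega_0\|_{L^1\cap L^\infty}\le R\}$, for both the weak and the strong topology of $L^p$.*

The proof has two main steps.

**Lipschitz test functions (Theorem 4.3).** We approximate a transported test function by $C^3$ functions on a dyadic time grid, filling in midpoints with a smoothed Euler step. Each grid point is reached with at most one step of each dyadic size, so the $C^3$ norms stay bounded under refinement. The fitting errors involve only the Lipschitz norm and form a geometric series.

**A mollifier with frozen drift (Proposition 4.4).** Given a trajectory $y$, we carry a mollifier by the flow whose drift is the spatially constant vector $b_t(y_t)$. This flow is bi-Lipschitz and preserves volume, whatever the regularity of $b$. Testing against this mollifier leaves a classical commutator and no rough term.

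### 1.2. Relations to the existing literature

The weak formulation is that of unbounded rough drivers [BG17, DGHT19]. The proof in [GLN26] uses a priori estimates on scales of spaces, tensorization, a blow-up at the diagonal and rough commutator bounds. It also uses a rough Gronwall lemma, time reversal and weak compactness criteria. None of these is needed here. Doubling of variables is also the method of Roveri and Triggiano [RT24] for the Euler equations on the torus, and of Nilssen and Vean [NV26] for linear equations with rougher noise. Duality with flow solutions is used in [DFS17, BDFT21], under stronger assumptions on the coefficients.

Several of our ingredients are borrowed.

- The dyadic comparison with Euler steps descends from Davie [Da08] and Bailleul [Ba15]. Smoothing at the scale of the rough increment comes from [BG17].
- The commutator is that of DiPerna and Lions [DL89]. Freezing a drift along a characteristic is familiar from Schauder theory [KP10].
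- Treating the drift as a forcing of bounded variation follows [GLN26]. The joint lift used for this is the Young pairing of [FV10, Chapter 9].
- The kernel estimate and the distance between flows in Section 5 are essentially those of [GLN26]. The method goes back to [MP94]; see also [BFM16, CS24].

What we have not found in earlier work is Theorem 4.3 at this regularity and its use in Proposition 4.4.

### 1.3. Scope

We do not reprove the weak existence theorem for unbounded vorticity [GLN26, Theorem 1.6]. Nor do we treat the variants in the body of that paper, such as $L^p$-valued solutions and time-dependent kernels. No result of [GLN26] is used below.

**Structure of the paper.** Section 2 recalls the standard tools, and Section 3 constructs the flows. Section 4 treats the linear equations and Section 5 the nonlinear ones. The proof of Theorem 1.4 does not use Section 4.4.

## 2. Notation and preliminaries

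### 2.1. Notation

We write $|g|_k=\sum_{i\le k}\|D^ig\|_{L^\infty}$ and $\delta y_{st}=y_t-y_s$. We fix a smooth probability density $\chi$ supported in the unit ball $B_1$, and put $\chi_\varepsilon=\varepsilon^{-d}\chi(\cdot/\varepsilon)$. The space $\mathcal B_b([0,T];L^1\cap L^\infty)$ consists of bounded paths, with measurability understood after pairing with test functions. We set
$$
\theta=3/\mathfrak p,\qquad\text{so that}\qquad 1<\theta\le1+1/\mathfrak p .
$$

### 2.2. Rough paths

A *control* is a continuous superadditive function $w(s,t)\ge0$, defined for $0\le s\le t\le T$, that vanishes for $s=t$. A *$\mathfrak p$-rough path* is a continuous pair $\mathbf Z=(Z,\mathbb Z)$ such that
$$
\mathbb Z_{st}=\mathbb Z_{sr}+\mathbb Z_{rt}+\delta Z_{sr}\otimes\delta Z_{rt},\qquad |\delta Z_{st}|^{\mathfrak p}+|\mathbb Z_{st}|^{\mathfrak p/2}\le w_{\mathbf Z}(s,t)
$$
for $s\le r\le t$ and some control $w_{\mathbf Z}$. The distance $d(\mathbf Z,\tilde{\mathbf Z})$ is the $\mathfrak p$-variation norm of $Z-\tilde Z$ plus the $\mathfrak p/2$-variation norm of $\mathbb Z-\tilde{\mathbb Z}$. A rough path is *geometric* if it is a limit of canonical lifts of smooth paths. In that case $\mathbb Z^{jk}_{st}+\mathbb Z^{kj}_{st}=\delta Z^j_{st}\delta Z^k_{st}$.

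Put $\Xi(x)\mathbb Z=D\xi_k(x)\xi_j(x)\mathbb Z^{jk}$, so that $\Xi\in C^2_b$. Let $\mu$ be an absolutely continuous path, and write $\|\mu\|_{st}=\int_s^t|\dot\mu_r|dr$. A path $y$ *solves* $dy=d\mu+\xi(y)d\mathbf Z$ if
$$
y^\natural_{st}:=\delta y_{st}-\delta\mu_{st}-\xi(y_s)\delta Z_{st}-\Xi(y_s)\mathbb Z_{st} \tag{2.1}
$$
is bounded by $w(s,t)^\theta$ for some control $w$. It solves (RDE) if this holds with $\dot\mu_t=b_t(y_t)$.

We use the following form of Lyons's theorem [Ly98, Da08]. See [FH20, Chapter 8] for the Hölder scale, to which it reduces by a time change, or [FZ18, Section 3].

**Theorem 2.1.** *Let $\xi\in C^3_b$, and let $\mathbf Z,\tilde{\mathbf Z}$ be $\mathfrak p$-rough paths. The equation $dy=\xi(y)d\mathbf Z$, $y_s=x$, has a unique solution $y_t=\psi_{st}(x)$ on $[s,T]$. With $\tilde\psi$ the solution map for $\tilde{\mathbf Z}$,*
$$
|y^\natural_{st}|\lesssim w_{\mathbf Z}(s,t)^\theta,\qquad|\psi_{st}-\mathrm{id}|_1\lesssim w_{\mathbf Z}(s,t)^{1/\mathfrak p},\qquad|\psi_{st}-\tilde\psi_{st}|_0\lesssim d(\mathbf Z,\tilde{\mathbf Z}).
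$$
*The constants depend only on $\mathfrak p$, the dimensions, $|\xi|_3$ and a bound for $w_{\mathbf Z}(0,T)+w_{\tilde{\mathbf Z}}(0,T)$.*

### 2.3. Osgood moduli

An *Osgood modulus* is a continuous, strictly increasing, subadditive function $h$ with $h(0)=0$ and $\int_{0+}dr/h(r)=\infty$. A Borel vector field $b$ is an *Osgood drift* if, for such an $h$ and some $\lambda\in L^1(0,T)$,
$$
|b_t(x)|\le\lambda_t,\qquad|b_t(x)-b_t(x')|\le\lambda_t\,h(|x-x'|).
$$
Let $G'=1/h$ and $M_h(\alpha,\beta)=G^{-1}(G(\alpha)+\beta)$. This function is continuous, with $M_h(0,\beta)=0$. Bihari's inequality [Bi56] states that, for bounded measurable $v\ge0$,
$$
v_t\le\alpha+\int_0^t\lambda_rh(v_r)\,dr\ \text{ for all }t\quad\Longrightarrow\quad v_t\le M_h\Big(\alpha,\int_0^t\lambda_r\,dr\Big).
$$

## 3. Flows of RDEs with Osgood drifts

### 3.1. Forced equations

**Lemma 3.1.** *Let $\|\mu\|_{0T}\le L$ and $w(s,t)=w_{\mathbf Z}(s,t)+\|\mu\|_{st}$. The equation $dy=d\mu+\xi(y)d\mathbf Z$, $y_s=x$, has a unique solution $y_t=\psi^\mu_{st}(x)$. With constants depending on $L$,*
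$$
|y^\natural_{st}|\lesssim w(s,t)^\theta,\qquad|\psi^\mu_{st}-\mathrm{id}|_1\lesssim w(s,t)^{1/\mathfrak p}. \tag{3.1}
$$
*The maps $\psi^\mu_{st}$ are bijections, and they and their inverses are $\Lambda$-Lipschitz for some $\Lambda=\Lambda(L)$.*

*If $\tilde y$ solves the equation with data $(\tilde\mu,\tilde{\mathbf Z})$ obeying the same bounds, then for $s,t$ in either order*
$$
|y_t-\tilde y_t|\lesssim|y_s-\tilde y_s|+\Big|\int_s^t|\dot\mu_r-\dot{\tilde\mu}_r|\,dr\Big|+d(\mathbf Z,\tilde{\mathbf Z}). \tag{3.2}
$$
*Finally, with $C_0$ independent of $L$,*
$$
|y_t-y_s|\le C_0(1+\|\mu\|_{st}). \tag{3.3}
$$

*Proof.* Lift the path $(Z,\mu)$ by means of $\mathbb Z_{st}$ and the Lebesgue integrals
$$
\int_s^t\delta Z_{sr}\otimes\dot\mu_r\,dr,\qquad\int_s^t\dot\mu_r\otimes\delta Z_{rt}\,dr,\qquad\int_s^t\delta\mu_{sr}\otimes\dot\mu_r\,dr.
$$
These are $O(w^{1+1/\mathfrak p})$, and the result is a rough path controlled by a multiple of $w$. By bilinearity, the distance between two such lifts on $[s,t]$ is $\lesssim d(\mathbf Z,\tilde{\mathbf Z})+\|\mu-\tilde\mu\|_{st}$.

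Apply Theorem 2.1 to this lift, with vector fields $\xi_k$ and the constant fields $e_1,\dots,e_d$. The corresponding remainder differs from (2.1) by $O(w^{1+1/\mathfrak p})=O(w^\theta)$, so the two equations have the same solutions. This gives existence, uniqueness and (3.1).

When $w(s,t)$ is small, $\psi^\mu_{st}-\mathrm{id}$ is $\frac12$-Lipschitz, so $\psi^\mu_{st}$ is a bi-Lipschitz bijection. In general $\psi^\mu_{st}$ is a composition of a bounded number of such maps. For $s\le t$, Theorem 2.1 on $[s,t]$ gives
$$
\big|(y_t-\tilde y_t)-\big(\psi^\mu_{st}(y_s)-\psi^\mu_{st}(\tilde y_s)\big)\big|\lesssim\|\mu-\tilde\mu\|_{st}+d(\mathbf Z,\tilde{\mathbf Z}).
$$
The two Lipschitz bounds now give (3.2) in both directions. For (3.3), cut $[s,t]$ into at most $1+\|\mu\|_{st}$ intervals on which $\mu$ has variation at most $1$, and use (3.1) on each. ∎

### 3.2. Construction of the flow and its properties

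*Proof of Theorem 1.1.* All forcings in this proof have variation at most $L=\|\lambda\|_{L^1}$. Let $y^0\equiv x$, and let $y^{n+1}$ start at $x$ and solve the forced equation with $\dot\mu^n_t=b_t(y^n_t)$. The function $v_t=\limsup_{n,m\to\infty}|y^n_t-y^m_t|$ is bounded by (3.3). By (3.2) and Fatou's lemma,
$$
v_t\lesssim\int_0^t\lambda_rh(v_r)\,dr,
$$
so $v=0$. Thus $y^n$ converges pointwise to some $y$, and $\dot\mu^n\to b(y)$ in $L^1(0,T)$. By (3.2), $y$ solves (RDE).

For any two solutions, (3.2) and Bihari's inequality, applied forwards or backwards, give
$$
|y_t-\tilde y_t|\le M_h\big(C|y_s-\tilde y_s|,\,CL\big)\qquad\text{for all }s,t\in[0,T]. \tag{3.4}
$$
This proves uniqueness, injectivity of $\Phi_t$, and both moduli of continuity. By (3.3),
$$
|\Phi_t-\mathrm{id}|_0\le C. \tag{3.5}
$$
Hence $x\mapsto z+x-\Phi_t(x)$ maps the closed ball $\bar B_C(z)$ into itself. Brouwer's theorem gives $x$ with $\Phi_t(x)=z$. ∎

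**Lemma 3.2.** *Let $b^n,b$ be Osgood drifts with the same $\lambda$ and $h$. If $b^n\to b$ pointwise and $\mathbf Z^n\to\mathbf Z$, then $\Phi^n\to\Phi$ locally uniformly on $[0,T]\times\mathbb R^d$.*

*Proof.* By (3.2) and Bihari's inequality, $\sup_t|\Phi^n_t(x)-\Phi_t(x)|\le M_h(C\varepsilon_n,CL)$, where
$$
\varepsilon_n=d(\mathbf Z^n,\mathbf Z)+\int_0^T|b^n_r-b_r|(\Phi_r(x))\,dr\to0 .
$$
By (3.4), the convergence is locally uniform in $x$. ∎

**From now on, $\mathbf Z$ is geometric and $\nabla\cdot\xi_k=0$.**

**Lemma 3.3.** *If $b$ is an Osgood drift with $\nabla\cdot b\in L^1_tL^\infty_x$, then (1.1) holds. In particular, $\psi^\mu_{0t}$ preserves volume. If $b\in L^1_tC^1_b$, then*
$$
\int\varphi(\Phi_t)J_t\,dx=\int\varphi\,dx\quad(\varphi\in C_c),\qquad J_t(x)=\exp\int_0^t(\nabla\cdot b_r)(\Phi_r(x))\,dr. \tag{3.6}
$$

*Proof.* For $b\in L^1_tC^1_b$ and smooth $Z$, the equation is an ODE and (3.6) is Liouville's formula. It passes to geometric $\mathbf Z$ by Lemma 3.2 and (3.5).

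For general $b$, apply (3.6) to $b*\chi_{1/n}$ and pass to the limit in the same way. This gives $e^{-A_t}\int\varphi\le\int\varphi(\Phi_t)\le e^{A_t}\int\varphi$ for $0\le\varphi\in C_c$, which is (1.1). For $\psi^\mu$, take $b_t\equiv\dot\mu_t$. ∎

## 4. The linear equations

### 4.1. Weak solutions

Put
$$
\mathcal A_{st}\varphi=\delta Z^k_{st}\,\xi_k\cdot\nabla\varphi+\mathbb Z^{jk}_{st}\,\xi_j\cdot\nabla(\xi_k\cdot\nabla\varphi).
$$
Taylor's formula, (3.1) and the identity $\mathbb Z^{jk}+\mathbb Z^{kj}=\delta Z^j\delta Z^k$ give
$$
\big|\varphi\circ\psi^\mu_{st}-\varphi-\delta\mu_{st}\cdot\nabla\varphi-\mathcal A_{st}\varphi\big|_0\lesssim\big(w_{\mathbf Z}(s,t)+\|\mu\|_{st}\big)^\theta|\varphi|_3. \tag{4.1}
$$

**Definition 4.1.** Let $F,S\in L^1_tL^1_{\rm loc}$ and $\sup_t\|u_t\|_{L^\infty}<\infty$. We call $u$ a *weak solution* of
$$
du+\nabla\cdot F\,dt+\nabla\cdot(\xi_ku)\,d\mathbf Z^k=S\,dt \tag{4.2}
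$$
if there are a control $w$ and constants $C_R$ such that
$$
\Big|\langle u_t-u_s,\varphi\rangle-\langle u_s,\mathcal A_{st}\varphi\rangle-\int_s^t\big(\langle F_r,\nabla\varphi\rangle+\langle S_r,\varphi\rangle\big)dr\Big|\le C_R\,w(s,t)^\theta|\varphi|_3 \tag{4.3}
$$
for all $s\le t$ and all $\varphi\in W^{3,\infty}$ supported in $B_R$.

For bounded solutions this is the definition of [GLN26, Section 4.2], where the remainder has finite $\mathfrak p/3$-variation on each ball. That gives one control for each integer $R$, and a weighted sum of these serves for all $R$. In the same way we may assume that $w\ge w_{\mathbf Z}$ and $\int_s^t\int_{B_R}(|F|+|S|)\le C_Rw(s,t)$. A weak solution is weakly-$*$ continuous in time, so it has a bounded, jointly Borel representative.

For $\kappa\ge0$, we write $(E_\kappa)$ for (4.2) with
$$
F=bu,\qquad S=(1-\kappa)\,u\,\nabla\cdot b .
$$
Thus $(E_1)$ is (CE) and $(E_0)$ is (TE). A solution of (NL) is a solution of (CE) with $b=K*\rho$. We fix Borel representatives of $b$ and $\nabla\cdot b$, with $|\nabla\cdot b_t|\le\|\nabla\cdot b_t\|_{L^\infty}$ everywhere.

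**Lemma 4.2.** *Let $b$ be an Osgood drift with $\nabla\cdot b\in L^1_tL^\infty_x$, and let $u_0\in L^\infty$. Define $J_t$ as in (3.6). Then $u_t=(\Phi_t)_\sharp(J_t^{1-\kappa}u_0)$ solves $(E_\kappa)$.*

*Proof.* Boundedness follows from (1.1). Let $y=\Phi(x)$, $W_t=J_t(x)^{1-\kappa}$ and $c=(1-\kappa)\nabla\cdot b$. Let $w(s,t)=w_{\mathbf Z}(s,t)+\int_s^t(\lambda_r+\|c_r\|_{L^\infty})dr$. By (4.1), uniformly in $x$,
$$
W_t\varphi(y_t)-W_s\varphi(y_s)=W_s\,\mathcal A_{st}\varphi(y_s)+\int_s^tW_r\,(b_r\cdot\nabla\varphi+c_r\varphi)(y_r)\,dr+O(w^\theta|\varphi|_3).
$$
Here moving the time argument of $W$, $\varphi(y)$ or $\nabla\varphi(y)$ inside the integral costs $O(w^{1+1/\mathfrak p}|\varphi|_2)$. By (3.5), all terms vanish unless $x\in B_{R+C}$. Multiply by $u_0(x)$ and integrate. ∎

### 4.2. Lipschitz test functions

**Theorem 4.3.** *Let $u$ be a weak solution of (4.2), and let $\mu$ be absolutely continuous. Let $\varphi$ be Lipschitz with compact support, let $s\le t$, and put $\varphi_r=\varphi\circ\psi^\mu_{rt}$. Then*
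$$
\langle u_t,\varphi\rangle-\langle u_s,\varphi_s\rangle=\int_s^t\ell_r(\varphi_r)\,dr,\qquad\ell_r(g):=\langle F_r-\dot\mu_ru_r,\nabla g\rangle+\langle S_r,g\rangle. \tag{4.4}
$$
*Conversely, a bounded path satisfying all these identities for $\mu=0$ is a weak solution.*

*Proof.* It suffices to prove (4.4) on the interval $[0,T]$. Let $\tau:[0,T]\to[0,1]$ be the increasing bijection proportional to $t+w(0,t)+\|\mu\|_{0t}$. For $I=[s,t]$, write $|I|=\tau(t)-\tau(s)$ and $\psi_I=\psi^\mu_{st}$. Then $w(s,t)+\|\mu\|_{st}\lesssim|I|$.

*Step 1: one time step.* Let $\phi\in W^{2,\infty}$ be supported in $B_R$, and put $\varepsilon=|I|^{1/\mathfrak p}$. Then $|\phi-\phi*\chi_\varepsilon|_0\lesssim\varepsilon|\phi|_2$ and $|\phi*\chi_\varepsilon|_3\lesssim\varepsilon^{-1}|\phi|_2$. Using $\phi*\chi_\varepsilon$ in (4.3), we get
$$
|\langle u_t-u_s,\phi\rangle|\lesssim_R|I|^{1/\mathfrak p}|\phi|_2 .
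$$
Now combine (4.3) and (4.1) for a function $g\in C^3$ supported in $B_R$. In the term $\int_I\langle u_s,\dot\mu_r\cdot\nabla g\rangle dr$, the last estimate lets us replace $u_s$ by $u_r$ at a cost $O(|I|^{1+1/\mathfrak p}|g|_3)$. Hence
$$
\Big|\langle u_t,g\rangle-\langle u_s,g\circ\psi_I\rangle-\int_I\ell_r(g)\,dr\Big|\lesssim_R|I|^\theta|g|_3. \tag{4.5}
$$

*Step 2: a smoothed Euler step.* With the same $\varepsilon=|I|^{1/\mathfrak p}$, set
$$
E_I(x)=x+\delta\mu_{st}+\xi(x)\,\delta Z_{st}+(\Xi*\chi_\varepsilon)(x)\,\mathbb Z_{st}.
$$
We have $|\Xi-\Xi*\chi_\varepsilon|_0\lesssim\varepsilon$, $|\Xi*\chi_\varepsilon|_3\lesssim\varepsilon^{-1}$ and $|\mathbb Z_{st}|\lesssim\varepsilon^2$. Together with (3.1), this gives
$$
|E_I-\psi_I|_0\lesssim|I|^\theta,\qquad|E_I-\mathrm{id}|_3\lesssim|I|^{1/\mathfrak p}. \tag{4.6}
$$
By the chain rule, $|g\circ E_I|_k\le(1+C|I|^{1/\mathfrak p})|g|_k$ for $k\le3$.

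*Step 3: filling in midpoints.* Let $\Pi_j=\tau^{-1}(\{i2^{-j}:0\le i\le2^j\})$. Fix $m$ and put $\eta=2^{-m\theta}$. Define
$$
g_t=\varphi_t*\chi_\eta\quad\text{for }t\in\Pi_m,\qquad g_r=g_t\circ E_{[r,t]}\quad\text{for }r\in\Pi_j\setminus\Pi_{j-1},\ j>m,
$$
where, in the second formula, $t\in\Pi_{j-1}$ is the right neighbour of $r$ in $\Pi_j$.

Passing from $\Pi_{j-1}$ to $\Pi_j$ multiplies the largest norm by at most $1+C2^{-j/\mathfrak p}$. It enlarges the supports by at most $C2^{-j/\mathfrak p}$. Since $\sum_j2^{-j/\mathfrak p}<\infty$, all the $g_r$ are supported in one ball independent of $m$, and
$$
|g_r|_1\lesssim1,\qquad|g_r|_3\lesssim\eta^{-2}. \tag{4.7}
$$

Let $e_{[s,t]}=|g_s-g_t\circ\psi_{[s,t]}|_0$, and let $\Sigma_j$ be the sum of $e_I$ over the intervals of $\Pi_j$. Since $\varphi_s=\varphi_t\circ\psi_{[s,t]}$, we have $\Sigma_m\lesssim2^m\eta=2^{m(1-\theta)}$. Suppose that $r\in\Pi_j$ bisects an interval $[s,t]$ of $\Pi_{j-1}$, with $j>m$. The flow property and (4.6) give
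$$
e_{[s,r]}\le e_{[s,t]}+e_{[r,t]},\qquad e_{[r,t]}\le|g_t|_1\,|E_{[r,t]}-\psi_{[r,t]}|_0\lesssim2^{-j\theta}.
$$
So $\Sigma_j\le\Sigma_{j-1}+C2^{j(1-\theta)}$. Consequently, for all $n\ge m$,
$$
\Sigma_n\lesssim2^{m(1-\theta)},\qquad\max_{r\in\Pi_n}|g_r-\varphi_r|_0\le|g_T-\varphi|_0+\Sigma_n\lesssim2^{m(1-\theta)}. \tag{4.8}
$$

*Step 4: passage to the limit.* Sum (4.5), with $g=g_t$, over the intervals $[s,t]$ of $\Pi_n$. If $r^+$ is the first point of $\Pi_n$ at or after $r$, then (4.7) and (4.8) give
$$
\Big|\langle u_T,g_T\rangle-\langle u_0,g_0\rangle-\int_0^T\ell_r(g_{r^+})\,dr\Big|\lesssim2^{m(1-\theta)}+2^{n(1-\theta)}\eta^{-2}.
$$
Let $m\to\infty$, with $n=n(m)$ so large that the right side tends to $0$. By (4.8) and (3.1), $g_{r^+}\to\varphi_r$ uniformly. The gradients are bounded, so they converge weakly-$*$ in $L^\infty$. Hence $\ell_r(g_{r^+})\to\ell_r(\varphi_r)$ for almost every $r$, and dominated convergence gives (4.4).

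For the converse, insert in (4.4) the expansion (4.1) and the bound $|\varphi_r-\varphi|_1\lesssim w_{\mathbf Z}(s,t)^{1/\mathfrak p}|\varphi|_2$, which follows from (3.1). The result is (4.3). ∎

### 4.3. Solutions along trajectories

**Proposition 4.4.** *Let $b\in L^1_tW^{1,1}_{\rm loc}$ with $\nabla\cdot b\in L^1_tL^\infty_x$, let $u$ solve $(E_\kappa)$, and let $L>0$. There are Borel functions $P^\varepsilon,Q^\varepsilon\ge0$ on $[0,T]\times\mathbb R^d$ such that, as $\varepsilon\to0$,*
$$
P^\varepsilon_t\to0\ \text{ in }L^1_{\rm loc}\text{ for each }t,\qquad Q^\varepsilon\to0\ \text{ in }L^1_tL^1_{\rm loc},
$$
*and every solution of $dy=d\mu+\xi(y)d\mathbf Z$ with $\|\mu\|_{0T}\le L$ satisfies*
$$
\begin{aligned}
&\Big|u_t(y_t)-u_0(y_0)+\kappa\int_0^t(u_r\nabla\cdot b_r)(y_r)\,dr\Big|\\
&\qquad\lesssim P^\varepsilon_t(y_t)+P^\varepsilon_0(y_0)+\int_0^tQ^\varepsilon_r(y_r)\,dr+\frac1\varepsilon\int_0^t|b_r(y_r)-\dot\mu_r|\,dr .
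\end{aligned}\tag{4.9}
$$
*The constant does not depend on $\varepsilon$, $t$, $\mu$ or $y$.*

*Proof.* Define
$$
\gamma_r(z)=\chi_\varepsilon\big((\psi^\mu_{0r})^{-1}(z)-y_0\big).
$$
By Lemmas 3.1 and 3.3, $\gamma_r$ is a probability density supported in $B_{\Lambda\varepsilon}(y_r)$, with $\gamma_r\lesssim\varepsilon^{-d}$ and $|\nabla\gamma_r|\lesssim\varepsilon^{-d-1}$. Since $\gamma_r=\gamma_t\circ\psi^\mu_{rt}$, Theorem 4.3 gives
$$
\langle u_t,\gamma_t\rangle-\langle u_0,\gamma_0\rangle+\kappa\int_0^t\langle u_r\nabla\cdot b_r,\gamma_r\rangle\,dr=\int_0^t\big\langle u_r-u_r(y_r),\,\nabla\cdot\big((b_r-\dot\mu_r)\gamma_r\big)\big\rangle\,dr .
$$
We subtracted the constant $u_r(y_r)$ because a compactly supported divergence has integral zero.

Let $O^\varepsilon v(y)=\int_{B_\Lambda}|v(y+\varepsilon z)-v(y)|\,dz$. Then $|\langle v,\gamma_r\rangle-v(y_r)|\lesssim O^\varepsilon v(y_r)$, which we use on the left side. On the right side, expand the divergence and write $b_r-\dot\mu_r=(b_r-b_r(y_r))+(b_r(y_r)-\dot\mu_r)$. We obtain (4.9) with $P^\varepsilon_t=O^\varepsilon u_t$ and
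$$
\begin{aligned}
Q^\varepsilon_r(y)={}&\int_{B_\Lambda}|u_r(y+\varepsilon z)-u_r(y)|\,\frac{|b_r(y+\varepsilon z)-b_r(y)|}{\varepsilon}\,dz\\
&+\|\nabla\cdot b_r\|_{L^\infty}\,O^\varepsilon u_r(y)+O^\varepsilon(u_r\nabla\cdot b_r)(y).
\end{aligned}
$$

The terms containing $O^\varepsilon$ tend to zero by continuity of translations in $L^1_{\rm loc}$. In the first term of $Q^\varepsilon$, fix $z$ and almost any $r$. The first factor is bounded and tends to $0$ locally in measure. The second converges in $L^1_{\rm loc}$ to $|Db_r\,z|$. So the product tends to $0$ in $L^1(B_R)$. For small $\varepsilon$ its norm is $\lesssim\|Db_r\|_{L^1(B_{R+1})}$, and dominated convergence in $(r,z)$ finishes the proof. ∎

**Corollary 4.5.** *Let $b\in L^1_tW^{1,1}_{\rm loc}$ be an Osgood drift with $\nabla\cdot b\in L^1_tL^\infty_x$. Then $(\Phi_t)_\sharp\rho_0$ is the only weak solution of (CE) with datum $\rho_0\in L^\infty$. Every weak solution of (TE) satisfies $f_t=f_0\circ\Phi_t^{-1}$.*

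*Proof.* Apply (4.9) to $y=\Phi(x)$, with $\dot\mu_r=b_r(y_r)$. The last term vanishes. Integrate over $x\in B_R$, use (1.1) and (3.5), and let $\varepsilon\to0$. For each $t$ we obtain
$$
u_t\circ\Phi_t=u_0-\kappa\int_0^t(u_r\nabla\cdot b_r)\circ\Phi_r\,dr\qquad\text{almost everywhere}.
$$
For $\kappa=0$ this is the claim. For $\kappa=1$, apply it to $u_t=\rho_t-(\Phi_t)_\sharp\rho_0$, which solves (CE) by Lemma 4.2. Gronwall's inequality for $\|u_t\circ\Phi_t\|_{L^1(B_R)}$ gives $u=0$. ∎

Lemma 3.3 and Corollary 4.5 prove Theorem 1.3.

### 4.4. Sobolev drifts

*Proof of Theorem 1.2.* We treat $(E_\kappa)$ for any $\kappa\ge0$ and $u_0\in L^\infty$. We show that every weak solution is the strong limit of one fixed sequence of flow solutions.

*Step 1: approximation.* Write $|b_r(y)|\le(1+|y|)(k_r+q_r(y))$, with $0\le k\in L^1_t$ and $0\le q\in L^1_tL^1_x$. Choose $R_n\to\infty$ so fast that $\sum_nn^d\int_0^T\int_{|y|\ge R_n}q<\infty$. Fix a cutoff $\phi\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $B_1$, and set
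$$
b^n=(\phi(\cdot/R_n)\,b)*\chi_{1/n}\in L^1_tC^1_b .
$$
Then $b^n\to b$ and $\nabla\cdot b^n\to\nabla\cdot b$ in $L^1_tL^1_{\rm loc}$. We have $|b_r\cdot\nabla[\phi(\cdot/R_n)]|\lesssim k_r+q_r1_{|y|\ge R_n}$, so there is $a\in L^1_t$ with $\|\nabla\cdot b^n_r\|_{L^\infty}\le a_r$ for all $n$. Also
$$
|b^n_r(y)|\le2(1+|y|)\big(k_r+q_r*\chi_{1/n}(y)\big).
$$

Let $X^n$ be the flow of $b^n$, with Jacobian $J^n$ as in (3.6). Define $u^n$ by
$$
u^n_t\circ X^n_t=(J^n_t)^{-\kappa}u_0. \tag{4.10}
$$
The $u^n$ are uniformly bounded. By (3.6) and Lemma 4.2, they solve $(E_\kappa)$ with drift $b^n$.

Let $G^n_N$ be the set of $x$ for which $\int_0^T(q_r*\chi_{1/n})(X^n_r(x))\,dr\le N$. By (1.1) and Chebyshev's inequality, its complement has measure at most $C/N$. By (3.3) and Gronwall's inequality in either time direction,
$$
1+|X^n_r(x)|\le C_N\big(1+|X^n_t(x)|\big)\qquad\text{for }x\in G^n_N\text{ and }r,t\in[0,T]. \tag{4.11}
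$$

*Step 2: existence.* Along a subsequence, $u^n$ converges weakly-$*$ in $L^\infty_{t,x}$. The corresponding $F^n$ and $S^n$ then converge weakly in $L^1_tL^1_{\rm loc}$. By (4.4) with $\mu=0$ and $s=0$, the functions $u^n_t$ converge weakly-$*$ for every $t$, to a representative $u_t$ of the same limit. All the identities (4.4) with $\mu=0$ pass to the limit. By Theorem 4.3, $u$ solves $(E_\kappa)$.

*Step 3: strong convergence and uniqueness.* Let $u$ be any weak solution with datum $u_0$. Fix $t,R,N$, and put $\Omega_n=G^n_N\cap(X^n_t)^{-1}(B_R)$. By (4.11), trajectories starting in $\Omega_n$ stay in a ball $B$ and satisfy $\int_0^T|b^n_r(X^n_r)|dr\le L$, with $B$ and $L$ independent of $n$.

Apply (4.9) to these trajectories, and subtract the identity
$$
u^n_s\circ X^n_s=u_0-\kappa\int_0^s(u^n_r\nabla\cdot b^n_r)\circ X^n_r\,dr .
$$
By (1.1), the bounded functions $v^n_s=\int_{\Omega_n}|u_s-u^n_s|(X^n_s)\,dx$ satisfy
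$$
\begin{aligned}
v^n_s\lesssim{}&\int_0^sa_rv^n_r\,dr+\|P^\varepsilon_s+P^\varepsilon_0\|_{L^1(B)}+\|Q^\varepsilon\|_{L^1_tL^1(B)}\\
&+\varepsilon^{-1}\|b-b^n\|_{L^1_tL^1(B)}+\|\nabla\cdot(b-b^n)\|_{L^1_tL^1(B)} .
\end{aligned}
$$
Take the upper limit in $n$, let $\varepsilon\to0$, and apply Gronwall's inequality. This gives $v^n_t\to0$. Since $\|u_t-u^n_t\|_{L^1(B_R)}\lesssim v^n_t+1/N$, with a constant independent of $N$,
$$
u^n_t\to u_t\quad\text{in }L^1_{\rm loc}\text{ for every }t. \tag{4.12}
$$
In particular, the solution is unique.

*Step 4: the remaining properties.* By (4.10), the functions $\rho^nf^n$, $\beta(f^n)$ and $(u^n)^2$ are the approximations for $(E_1)$, $(E_0)$ and $(E_{2\kappa})$, with data $\rho_0f_0$, $\beta(f_0)$ and $u_0^2$. By (4.12), their limits $\rho f$, $\beta(f)$ and $u^2$ solve these equations. Thus both $u$ and $u^2$ are weakly-$*$ continuous in time, so $u\in C([0,T];L^2_{\rm loc})$.

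If also $u_0\in L^1$, then $\|u^n_t\|_{L^1}\lesssim\|u_0\|_{L^1}$, and (4.11) gives
$$
\int_{|y|>R}|u^n_t|\lesssim\frac{\|u_0\|_{L^\infty}}N+\int_{C_N(1+|x|)>R}|u_0| .
$$
The tails are therefore small uniformly in $n$ and $t$. Hence (4.12) holds in $L^1$, and $u\in C([0,T];L^p)$ for all $p<\infty$. Finally, $\int\rho^n_tf^n_t=\int\rho_0f_0$ by (3.6), and this identity passes to the limit. ∎

## 5. The nonlinear equations

### 5.1. Existence and uniqueness

Let $h(r)=r\log(e+1/r)$, which is a concave Osgood modulus.

**Lemma 5.1.** *Let $K$ be as in Theorem 1.4, and let $\sigma$ range over a bounded subset of $L^1\cap L^\infty$. Then $K*\sigma$ is bounded in $L^\infty$ and in $W^{1,1}_{\rm loc}$, and $\|\nabla\cdot(K*\sigma)\|_{L^\infty}\le\|\nabla\cdot K\|_{L^\infty}\|\sigma\|_{L^1}$. Moreover,*
$$
\int|K(x-z)-K(x'-z)|\,|\sigma(z)|\,dz\lesssim h(|x-x'|), \tag{5.1}
$$
*and the same holds for $K(-\,\cdot)$.*

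*Proof.* The $L^\infty$ and divergence bounds follow from Young's inequality. Take a Littlewood–Paley decomposition $K=K^{\rm low}+K^{\rm high}$, where $K^{\rm high}=\sum_{j\ge0}K_j$ and $\widehat{K_j}$ is supported in $|\zeta|\sim2^j$. Since $K\in L^1+L^\infty$, we have $K^{\rm low}\in C^1_b$.

Away from the origin, $\widehat K(\zeta)=-i\,\widehat{\nabla K}(\zeta)\zeta/|\zeta|^2$. Integrating by parts $N=2\lfloor1+d/2\rfloor>d$ times in the inversion formula gives
$$
2^j|K_j(x)|+|\nabla K_j(x)|\lesssim2^{jd}(1+2^j|x|)^{-N}.
$$
Hence
$$
\|K^{\rm high}(\cdot+z)-K^{\rm high}\|_{L^1}\lesssim\sum_{j\ge0}\min(|z|,2^{-j})\lesssim h(|z|),
$$
and (5.1) follows. Finally, $\nabla K^{\rm low}*\sigma$ is bounded in $L^\infty$, and $\nabla K^{\rm high}*\sigma$ is bounded in $L^2$ by Plancherel's theorem. ∎

*Proof of Theorem 1.4.* For $\sigma\in\mathcal B_b([0,T];L^1\cap L^\infty)$, Lemma 5.1 shows that $K*\sigma$ satisfies the hypotheses of Corollary 4.5. Call its flow $\Phi^\sigma$. By that corollary, the solutions of (NL) with datum $\rho_0$ are exactly the fixed points of
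$$
(\mathcal T\sigma)_t=(\Phi^\sigma_t)_\sharp\rho_0 .
$$
By (1.1), the set $\mathcal S$ of paths with
$$
\|\sigma_t\|_{L^1}\le\|\rho_0\|_{L^1},\qquad\|\sigma_t\|_{L^\infty}\le\exp\big(T\|\nabla\cdot K\|_{L^\infty}\|\rho_0\|_{L^1}\big)\|\rho_0\|_{L^\infty}
$$
is invariant under $\mathcal T$ and contains every fixed point. All constants below are uniform on $\mathcal S$.

We may assume $\rho_0\ne0$. Let $\nu=|\rho_0|\,dx/\|\rho_0\|_{L^1}$, and put $\Delta_t(\Psi,\tilde\Psi)=\int|\Psi_t-\tilde\Psi_t|\,d\nu$. Suppose that $\sigma=\Psi_\sharp\rho_0$ and $\tilde\sigma=\tilde\Psi_\sharp\rho_0$ lie in $\mathcal S$, where $\Psi,\tilde\Psi$ are flows as above or the identity. Write $b,\tilde b$ for $K*\sigma,K*\tilde\sigma$, and $\Phi,\tilde\Phi$ for their flows. By (3.2),
$$
\Delta_t(\Phi,\tilde\Phi)\lesssim\int_0^t\!\!\int\Big(|b_r(\Phi_r)-b_r(\tilde\Phi_r)|+|b_r-\tilde b_r|(\tilde\Phi_r)\Big)\,d\nu\,dr .
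$$
By (5.1) and Jensen's inequality, the first term integrates in $\nu$ to at most $Ch(\Delta_r(\Phi,\tilde\Phi))$. The density $\nu_r$ of $(\tilde\Phi_r)_\sharp\nu$ is bounded in $L^1\cap L^\infty$. So the second term integrates to at most
$$
\iint\big|K(z-\Psi_r(x))-K(z-\tilde\Psi_r(x))\big|\,\nu_r(z)\,dz\,|\rho_0(x)|\,dx\lesssim h\big(\Delta_r(\Psi,\tilde\Psi)\big).
$$
We conclude that
$$
\Delta_t(\Phi,\tilde\Phi)\lesssim\int_0^t\Big(h\big(\Delta_r(\Phi,\tilde\Phi)\big)+h\big(\Delta_r(\Psi,\tilde\Psi)\big)\Big)\,dr. \tag{5.2}
$$

For two fixed points, take $\Psi=\Phi$ and $\tilde\Psi=\tilde\Phi$. Bihari's inequality gives $\Delta=0$, so the two solutions coincide.

For existence, let $\Phi^0=\mathrm{id}$, $\rho^n=\Phi^n_\sharp\rho_0$ and $\Phi^{n+1}=\Phi^{\rho^n}$. By (3.5) and (5.2), the function $v_t=\limsup_{n,m\to\infty}\Delta_t(\Phi^n,\Phi^m)$ is bounded and satisfies $v_t\lesssim\int_0^th(v_r)dr$. So $v=0$. Hence $\langle\rho^n_t,\varphi\rangle$ converges for every $\varphi\in C_c^1$, and $\rho^n_t$ converges weakly-$*$ to some $\rho_t$, with $\rho\in\mathcal S$.

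By (3.5), the $\rho^n_t$ have uniformly small tails in $L^1$. Since $K\in L^1+L^\infty$, it follows that $K*\rho^n\to K*\rho$ pointwise. Lemma 3.2 gives $\Phi^n\to\Phi^\rho$, and therefore $\rho=\mathcal T\rho$. ∎

### 5.2. The 2D Euler equations and their random dynamical system

*Proof of Theorem 1.5.* The Biot–Savart kernel is divergence free and lies in $L^1+L^3$ and in $L^1+L^\infty$. Also $\widehat{\nabla K}$ is smooth away from $0$ and homogeneous of degree $0$. Theorem 1.4 therefore applies on every $[0,T]$, and the solutions agree by uniqueness.

The flow preserves volume, so $\omega_t=\omega_0\circ\Phi_t^{-1}$ and all $L^p$ norms are conserved. For $\beta\in C^1_b$, the function $\beta(\omega_t)=(\Phi_t)_\sharp\beta(\omega_0)$ solves the linear equation with drift $K*\omega$, by Lemma 4.2. Thus $\omega$ is renormalized.

*Continuity in time.* Let $\Theta^n,\Theta$ be volume-preserving homeomorphisms with $\Theta^n\to\Theta$ pointwise, and let $f^n\to f$ in $L^q$, with $q<\infty$. Then
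$$
f^n\circ(\Theta^n)^{-1}\to f\circ\Theta^{-1}\quad\text{in }L^q. \tag{5.3}
$$
Indeed, by isometry and density we may take $f^n=f\in C_c$. Then $f\circ\Theta^{-1}\circ\Theta^n\to f$ pointwise with constant $L^q$ norm, hence in $L^q$, and this is equivalent to (5.3). Taking $\Theta^n=\Phi_{t_n}$ with $t_n\to t$ gives continuity in $L^q$. Weak-$*$ continuity holds for every weak solution.

*Stability.* Let $\omega^n_0\rightharpoonup\omega_0$ as in the statement. By (3.1) and (3.4), the flows $\Phi^n$ are equicontinuous. Along a subsequence they converge to some $\Psi$, locally uniformly on $[0,T]\times\mathbb R^2$. For $\varphi\in C_c$, using (3.5), we get
$$
\langle\omega^n_t,\varphi\rangle=\int\omega^n_0\,\varphi(\Phi^n_t)\longrightarrow\int\omega_0\,\varphi(\Psi_t)\qquad\text{uniformly in }t\in[0,T].
$$
So $\sigma_t=(\Psi_t)_\sharp\omega_0$ is bounded in $L^1\cap L^\infty$. By density, $\langle\omega^n_t-\sigma_t,\varphi\rangle\to0$ uniformly in $t$ for every $\varphi\in L^q$ with $1\le q<\infty$.

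Since $K\in L^1+L^3$, we have $K*\omega^n\to K*\sigma$ pointwise. By Lemma 3.2, $\Psi$ is the flow of $K*\sigma$. Thus $\sigma$ solves (NL), so $\sigma=\omega$ and $\Psi=\Phi$. The limit does not depend on the subsequence, which proves claim 1.

If $\omega_0^n\to\omega_0$ in $L^p$, then by interpolation the convergence holds in every $L^q$ with $1<q<\infty$. Apply (5.3) with $\Theta^n=\Phi^n_{t_n}$, for an arbitrary convergent sequence $t_n$ in $[0,T]$. This proves claim 2.

*The random dynamical system.* The cocycle assumption means that $\mathbf Z_{s+r,t+r}(\varpi)=\mathbf Z_{st}(\vartheta_r\varpi)$ for a measure-preserving semiflow $\vartheta$ on the probability space. Write $U(t,\varpi)\omega_0$ for the solution driven by $\mathbf Z(\varpi)$.

The map $U(t,\varpi)$ preserves $\mathcal X_R$, and $U(0,\varpi)=\mathrm{id}$. Both topologies are metrizable on $\mathcal X_R$, so $U(t,\varpi)$ is continuous by claims 1 and 2. Definition 4.1 involves only the increments of $\mathbf Z$, so uniqueness gives
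$$
U(t+s,\varpi)=U(t,\vartheta_s\varpi)\circ U(s,\varpi).
$$
These are the properties defining a continuous random dynamical system in [GLN26]. ∎
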